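\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Graph}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}

\title{P\'olya's inequality for well-connected quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

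\begin{document}

\begin{abstract}
We prove that on a $9$-edge-connected compact metric graph with arbitrary edge
lengths, every eigenvalue of the Laplacian with natural vertex conditions is at
least as large as the corresponding eigenvalue of the interval of the same total
length. With Dirichlet vertices we obtain the exact analogue of P\'olya's
conjecture. There is a matching upper bound in terms of the Betti number. For
natural conditions both bounds are optimal on each individual graph, and we find
all cases of equality.

Double connectivity, which suffices for the spectral gap, is not enough: we
construct bridgeless graphs on which P\'olya's inequality fails by a constant
factor. On a bridgeless graph, each vertex of odd degree contributes at most
$\frac1\pi\arcsin\frac13$ to the excess of the counting function, and this
constant is sharp. The same method yields P\'olya's inequality for all Dirichlet
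regions of the hexagonal lattice.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

A basic problem of spectral geometry is to decide how small the eigenvalues of
the Laplacian can be on an object of given size. For the lowest non-trivial
eigenvalue the answer usually takes the form of an isoperimetric inequality. For
the spectrum as a whole, the model statement is P\'olya's conjecture that the
leading term in Weyl's law is a lower bound for \emph{every} Dirichlet eigenvalue
of a Euclidean domain; P\'olya proved it for tiling domains \cite{Pol}.

On a compact metric graph of total length $L$ with natural vertex conditions, the
first of these questions is well understood, and the answer is governed by
connectivity. Nicaise \cite{Nic} showed that $\lambda_2\geq\pi^2/L^2$, with
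equality for the interval. The bound improves to $4\pi^2/L^2$ for Eulerian graphs
\cite{KN} and, as Band and L\'evy \cite{BL} found, for all doubly connected
(bridgeless) graphs. Berkolaiko, Kennedy, Kurasov and Mugnolo treated higher edge
connectivities in \cite{BKKM17}. In \cite{BKKM19} they developed a system of
surgery principles and used it to interpolate between the bounds of Nicaise and
Band--L\'evy. We refer to \cite{Ken} for a survey.

Much less is known about the effect of connectivity on the higher eigenvalues.
Friedlander \cite{Fri} proved that $\lambda_n\geq n^2\pi^2/4L^2$ for $n\geq2$ (see
also \cite{Sol}). Equality holds for stars, so that on general graphs the Weyl
term is missed by a factor of four. For a graph other than a loop, with Betti
number $\beta$ and no vertices of degree one, it is shown in \cite{BKKM17} that
\begin{equation}
\label{eq:known}
 \Big(n-\frac\beta2\Big)^2\frac{\pi^2}{L^2}\leq\lambda_n\leq
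 \Big(n-2+\frac{3\beta}2\Big)^2\frac{\pi^2}{L^2},
\end{equation}
the lower bound being valid for $n\geq\beta$. These estimates are attained, for
instance on trees decorated with loops \cite{KS,Ser}; see \cite{Ari,MP} for
related bounds. However, the lower bound in \eqref{eq:known} gets \emph{worse} as
the graph becomes better connected. The exact analogue of P\'olya's inequality is
known for trees with Dirichlet leaves \cite{BKKM17}, and it is immediate for
Eulerian graphs, which can be cut into a loop. Beyond these cases the usual
methods meet an obstruction: as the examples in \cite[Section~3.4]{BKKM19} show,
the unfolding operations which lower $\lambda_2$ can raise the higher eigenvalues.

Our main result, Theorem~\ref{thm:polya}, is that a fixed amount of connectivity
restores P\'olya's inequality. \emph{If the graph is $9$-edge-connected, then}
\begin{equation}
\label{eq:main}
 \frac{(n-1)^2\pi^2}{L^2}\leq\lambda_n\leq\frac{(n-1+\beta)^2\pi^2}{L^2}
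 \qquad\text{\emph{for all} } n\geq1 .
\end{equation}
The left-hand side is the $n$th eigenvalue of the interval of length $L$. If there
are Dirichlet vertices, it improves to $n^2\pi^2/L^2$. No assumption is made on the
edge lengths or on the size of the graph. The theorem comes with a correction term
measuring the distance from the extremal configurations, and with a
characterisation of equality. Moreover, neither $n-1$ nor $n-1+\beta$ can be
improved by a constant on \emph{any} graph (Example~\ref{ex:recurrence}). Thus
\eqref{eq:main} determines the exact extreme values of the remainder in Weyl's law
for each graph in the class.

One might expect from the Band--L\'evy theorem that double connectivity would
suffice. It does not: there are planar bridgeless cubic graphs with
$\lambda_n<0.87\,n^2\pi^2/L^2$ for arbitrarily large $n$ (Example~\ref{ex:mirror}).
Our second result, Theorem~\ref{thm:bridgeless}, shows that these graphs are the
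worst possible in the following sense. On a bridgeless graph with $m$ vertices of
odd degree,
\begin{equation}
\label{eq:main2}
 n-1-\gamma m\leq\frac{L\sqrt{\lambda_n}}{\pi}\leq n-1+\beta+\gamma m,
 \qquad \gamma:=\frac1\pi\arcsin\frac13=0.108\ldots,
\end{equation}
and $\gamma$ is optimal on both sides. We do not settle the intermediate
connectivities $3,\ldots,8$ in general. We conjecture that \eqref{eq:main} holds
for all $3$-edge-connected graphs, and we prove the Dirichlet version for all
regions of the hexagonal lattice (Corollary~\ref{cor:honeycomb}).

Instead of modifying the graph along one eigenfunction, we estimate the counting
function directly. After fixing notation in Section~\ref{sec:prelim}, we state two
counting principles in Section~\ref{sec:tools}; they are proved in
Section~\ref{sec:proofs}. The first charges the eigenvalues to the edges. It
combines the Birman--Schwinger principle with an identity for two-component
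spanning forests. For ordinary graphs that identity is in the work of Richman,
Shokrieh and Wu \cite{RSW}, which builds on \cite{LC,KKW}; we need a version for
signed graphs. The idea of controlling such sums of effective resistances by the
edge connectivity is due to Cinkir \cite{Cin}, who used it to estimate the tau
constant. The second principle charges the eigenvalues to the vertices, by
following the phase of the secular determinant of Kottos and Smilansky \cite{KoS}
while the graph is assembled piece by piece. To the best of our knowledge both
principles are new. We apply them to graphs of low connectivity in
Section~\ref{sec:low}, and prove \eqref{eq:main} in Section~\ref{sec:polya}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}
\label{sec:prelim}

Let $\Graph$ be a compact metric graph with $V$ vertices and $E$ edges; loops and
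parallel edges are permitted. The edge $e$ has length $\ell_e>0$, the total length
is $L=\sum_e\ell_e$, and $e\sim uv$ means that $e$ has endpoints $u$ and $v$. We
consider the operator $-d^2/dx^2$ with natural (continuity and Kirchhoff)
conditions on a set $U$ of vertices and Dirichlet conditions at the others; see
\cite{BK}. Natural vertices of degree two, called dummy vertices, may be inserted
or suppressed at will.

Gluing Dirichlet vertices does not change the operator, so \emph{we always
identify them to a single vertex $o$}, the \emph{root}. We call $\Graph$
\emph{rooted} if it has a Dirichlet vertex. All combinatorial notions refer to the
graph after this identification, which we assume to be connected. In particular
the Betti number $\beta=E-V+1$ equals $E-|U|$ for a rooted graph.

\begin{definition}
The graph $\Graph$ is \emph{$\eta$-edge-connected} if, for every non-empty proper
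subset $S$ of its vertices, at least $\eta$ edges have exactly one endpoint in
$S$. For $\eta=2$ we also say \emph{doubly connected} or \emph{bridgeless}.
\end{definition}

For $\eta\geq3$ this is understood after suppressing dummy vertices, as in
\cite{BKKM17}.

We denote the eigenvalues, with multiplicities, by
$\lambda_1\leq\lambda_2\leq\ldots$, and put
\[
 k_n:=\sqrt{\lambda_n},\qquad N(k):=\#\{n:k_n\leq k\}.
\]
Suppose $a$ and $b$ are continuous and $-a(k)\leq N(k)-Lk/\pi\leq b(k)$ for a dense
set of $k>0$. By taking one-sided limits, the same bounds hold for $N(k)$ and for
$N(k-)$ at every $k>0$. Since $N(k_n)\geq n$ and $N(k_n-)\leq n-1$, it follows that
\begin{equation}
\label{eq:translate}
 n-b(k_n)\leq\frac{k_nL}{\pi}\leq n-1+a(k_n)\qquad\text{whenever }k_n>0 .
\end{equation}

\begin{remark}
\label{rem:interlacing}
We will use the interlacing inequalities \cite[Theorem~3.4]{BKKM19} in the
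following form. If $\Graph$ is obtained from $\Graph'$ by gluing two vertices, or
by replacing a natural condition with a Dirichlet condition, then
\[
 N_{\Graph}(k)\leq N_{\Graph'}(k)\leq N_{\Graph}(k)+1 .
\]
Declaring one vertex of a graph with natural conditions to be the root changes
neither $L$, nor $\beta$, nor the edge connectivity. Hence any two-sided bound on
$N$ for rooted graphs carries over to graphs with natural conditions, with $1$
added to the upper bound.
\end{remark}

\subsection{The vertex form}

Call $k>0$ \emph{regular} if no $k\ell_e$ is a multiple of $\pi$. For such $k$ write
\[
 k\ell_e=j_e\pi+\kappa_e,\quad j_e\in\Z,\quad \kappa_e\in(0,\pi),\qquad
 \sigma_e:=(-1)^{j_e},\qquad t_e:=\tan\frac{\kappa_e}2 .
\]
We extend each $f\in\R^U$ by $f(o)=0$. For $e\sim uv$ we set
\[
 d_e(f):=f(u)-\sigma_ef(v),\qquad s_e(f):=f(u)+\sigma_ef(v).
\]
The \emph{vertex form} is the quadratic form on $\R^U$ given by
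\begin{equation}
\label{eq:M}
\begin{aligned}
 M(f)&:=\sum_{e\sim uv}\Big[\big(f(u)^2+f(v)^2\big)\cot k\ell_e
 -\frac{2f(u)f(v)}{\sin k\ell_e}\Big]\\
 &\phantom{:}=\sum_e\Big[\frac{d_e(f)^2}{2t_e}-\frac{t_e\,s_e(f)^2}{2}\Big].
\end{aligned}
\end{equation}
We identify linear forms with vectors and quadratic forms with symmetric matrices,
and write $\ind M$ for the number of \emph{non-positive} eigenvalues of $M$. The
following fact is well known.

\begin{lemma}
\label{lem:count}
If $k$ is regular, then $N(k)=\sum_ej_e+\ind M$, and $k^2$ has multiplicity
$\dim\ker M$ as an eigenvalue of $\Graph$.
\end{lemma}

\begin{proof}
The number $N(k)$ is the number of non-positive squares of the form
$q(\psi)=\int(|\psi'|^2-k^2|\psi|^2)$ on the form domain of the Laplacian. This
domain is the $q$-orthogonal sum of the spaces $H_0^1(e)$ and of the space of
edgewise solutions of $\psi''+k^2\psi=0$. On $H^1_0(e)$ the form is non-degenerate
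with $j_e$ negative squares. The edgewise solutions are parametrised by their
vertex values $f\in\R^U$, and integration by parts gives $q(\psi)=kM(f)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bookkeeper's toolkit}
\label{sec:tools}

Here we state our two counting principles and give examples showing what can be
expected of them. The proofs are deferred to Section~\ref{sec:proofs}.

\subsection{Counting along the edges}

For $\eta\geq5$ set $\kappa_*:=2\arctan\frac12$ and
$\delta_\eta:=\arctan\frac4{\eta-4}$, and define
\begin{equation}
\label{eq:g}
 g_\eta(\kappa):=
 \begin{cases}
 \dfrac5\eta\tan\dfrac\kappa2, & 0\leq\kappa\leq\kappa_*,\\[8pt]
 \dfrac{4-2\cot\kappa}{\eta}, & \kappa_*\leq\kappa\leq\pi-\delta_\eta,\\[8pt]
 1-\dfrac{(\eta-4)^2}{8\eta}\tan(\pi-\kappa), & \pi-\delta_\eta\leq\kappa\leq\pi .
 \end{cases}
\end{equation}
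This function is continuous and increases from $0$ to $1$. We extend it
continuously to $\R$ by the rule $g_\eta(x+\pi)=g_\eta(x)+1$.

\begin{theorem}[Edge principle]
\label{thm:edge}
Let $\Graph$ be rooted and $\eta$-edge-connected, with $\eta\geq5$. Then for all
$k>0$,
\[
 -\beta-\sum_eg_\eta(-k\ell_e)\leq N(k)\leq\sum_eg_\eta(k\ell_e).
\]
\end{theorem}

As $\eta\to\infty$, $g_\eta(x)$ tends to $\lfloor x/\pi\rfloor$. The upper bound then
approaches the counting function of the decoupled edges with Dirichlet conditions,
which is always a lower bound for $N$.

\subsection{Counting at the vertices}

The second principle needs no connectivity. It depends on a choice of direction in
which to traverse the graph.

\begin{definition}[Sweep]
\label{def:sweep}
A \emph{sweep} of a rooted graph consists of a \emph{height function} $h:U\to\R$, a
possibly empty set of edges called \emph{rungs}, and an orientation of all the
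other edges, such that
\begin{enumerate}
\item $h$ increases strictly along each oriented edge with both endpoints in $U$;
\item each rung has at least one endpoint in $U$, and every such endpoint has
degree three, with one incoming and one outgoing oriented edge;
\item if both endpoints of a rung are in $U$, then they have the same height.
\end{enumerate}
Let $p_v$ and $q_v$ be the numbers of incoming and outgoing edges at $v$. The
\emph{defect} of the sweep is
\[
 \Theta:=\frac1\pi\sum_v\arcsin\frac{|p_v-q_v|}{p_v+q_v},
\]
where the sum runs over those $v\in U$ which do not lie on a rung.
\end{definition}

\begin{theorem}[Vertex principle]
\label{thm:vertex}
If the rooted graph $\Graph$ has a sweep of defect $\Theta$, then for all $k>0$,
\[
 -\beta-\Theta\leq N(k)-\frac{Lk}\pi\leq\Theta .
\]
\end{theorem}

\subsection{Limits to counting: an example and a counterexample}

\begin{example}
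\label{ex:recurrence}
On every graph with natural conditions,
\begin{equation}
\label{eq:recurrence}
 \limsup_{k\to\infty}\Big(N(k)-\frac{Lk}\pi\Big)\geq1,\qquad
 \liminf_{k\to\infty}\Big(N(k)-\frac{Lk}\pi\Big)\leq-\beta .
\end{equation}
Indeed, fix a small $\varepsilon>0$. By simultaneous Diophantine approximation there
are arbitrarily large $k_0$ with $\dist(k_0\ell_e,2\pi\Z)<\varepsilon\ell_e$ for all
$e$. At $k=k_0+\varepsilon$ we have $\sigma_e=1$ and $\kappa_e<2\varepsilon\ell_e$ for
all $e$. Thus $M$ is negative on the constant vector, and Lemma~\ref{lem:count}
gives $N(k)\geq Lk/\pi+1-2\varepsilon L/\pi$. At $k=k_0-\varepsilon$ we have
$\sigma_e=-1$ and $\kappa_e>\pi-2\varepsilon\ell_e$. Now $M$ is positive on the
constant vector, so $\ind M\leq V-1$ and
$N(k)\leq Lk/\pi-\beta+2\varepsilon L/\pi$.
\end{example}

\begin{example}
\label{ex:mirror}
Let $\gamma=\frac1\pi\arcsin\frac13$ and $a=\arctan(1/\sqrt2)$. Since
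$\cos2a=\frac13$, we have $4a=(1-2\gamma)\pi$. Take two natural vertices, join each
of them to the root by one edge (a leg), and join them to each other by two
parallel edges. We assign lengths in two ways:
\[
\begin{array}{c|c|c|c}
 &\text{legs}&\text{parallel edges}&\text{total length}\\ \hline
 \mathcal M_-& a,\ a&\pi/2+a,\ \ 3\pi/2+a&(3-2\gamma)\pi\\
 \mathcal M_+&\pi-a,\ \pi-a&\pi/2-a,\ \ 3\pi/2-a&(3+2\gamma)\pi
\end{array}
\]
Let $k=1$. In both cases the off-diagonal entries of $M$ vanish, because the
parallel edges differ in length by $\pi$. The diagonal entries are
$\pm(\cot a-2\tan a)=0$. So $M=0$, while $\sum_ej_e=1$. By Lemma~\ref{lem:count},
\[
 N(1)=3,\qquad N(1-)=1\qquad\text{on both }\mathcal M_-\text{ and }\mathcal M_+ .
\]
In particular the bridgeless graph $\mathcal M_-$ has $\lambda_3=1<9\pi^2/L^2$, in
violation of P\'olya's inequality.

For natural conditions, join $r$ copies of $\mathcal M_-$ leg to leg in a ring. This
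is a planar bridgeless cubic graph of length $L=r(3-2\gamma)\pi$. Imposing Dirichlet
conditions at the $r$ joints shows that $N(1)\geq3r$. Hence for $n=3r$,
\[
 \lambda_n\leq1=\Big(1-\frac{2\gamma}3\Big)^2\frac{n^2\pi^2}{L^2},
 \qquad\Big(1-\frac{2\gamma}3\Big)^2<0.87 .
\]
The lower bound in \eqref{eq:main} fails as soon as $2\gamma r>1$, that is, for
$r\geq5$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:edge}}

Connectivity enters through the next lemma, which writes the inverse of a signed
Laplacian as a superposition of signed indicator functions. For unweighted graphs
without signs, \eqref{eq:forest-mass} below is \cite[Theorem~C]{RSW}, and the count
of vertices minus edges in the proof goes back to \cite{LC}. We write $\one_u$ for
the standard basis vectors of $\R^U$, and put $\one_o:=0$.

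\begin{lemma}
\label{lem:forest}
Suppose $U\neq\emptyset$. Let $\mathcal A$ be a finite family of vectors of the form
$a=\one_u-\sigma\one_v$, where $u,v\in U\cup\{o\}$ and $\sigma=\pm1$. Let $c_a>0$ be
weights such that $K:=\sum_ac_a\,aa^T$ is invertible, and set $X:=K^{-1}$ and
$R_a:=a^TXa$. Then there are finitely many numbers $\mu_F>0$ and non-zero vectors
$\chi_F\in\{-1,0,1\}^U$ such that
\begin{equation}
\label{eq:forest}
 X=\sum_F\mu_F\,\chi_F\chi_F^T\qquad\text{and}\qquad
 \sum_F\mu_F\geq\frac14\sum_{a}c_aR_a^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a subfamily $F\subset\mathcal A$ with $|U|-1$ members, put
$c^F:=\prod_{a\in F}c_a$. Define $\xi_F\in\R^U$ by requiring $\xi_F^Tf$ to be the
determinant whose rows are the members of $F$, in a fixed order, followed by $f$.
The Cauchy--Binet formula gives
$\det(K+ff^T)=\det K+\sum_Fc^F(\xi_F^Tf)^2$, and therefore
\begin{equation}
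\label{eq:adj}
 (\det K)\,X=\adj K=\sum_Fc^F\xi_F\xi_F^T .
\end{equation}

We keep only those $F$ for which $\xi_F\neq0$. The members of such an $F$ are
linearly independent, and $\xi_F$ spans their orthogonal complement. Let
$S_F\subset U$ be the support of $\xi_F$. If $a=\one_u-\sigma\one_v$ belongs to $F$,
then $|\xi_F(u)|=|\xi_F(v)|$. Hence the ends $u,v$ of $a$ are either both in $S_F$
or both outside it. Let $F'$ consist of the members of $F$ with both ends in $S_F$.
They connect $S_F$, for otherwise the restriction of $\xi_F$ to one component would
be a second vector orthogonal to $F$. So $|\xi_F|$ is constant on $S_F$. Setting
\[
 \chi_F:=\frac{\xi_F}{\|\xi_F\|_\infty},\qquad
 \mu_F:=\frac{c^F\|\xi_F\|_\infty^2}{\det K},
\]
we obtain the first part of \eqref{eq:forest}. Moreover, the members of $F'$ are
independent and their orthogonal complement in $\R^{S_F}$ is one-dimensional. Thus
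\begin{equation}
\label{eq:euler}
 |S_F|-|F'|=1 .
\end{equation}

Apply $c_a\,\partial/\partial c_a$ to \eqref{eq:adj}. Since
$\partial\det K/\partial c_a=R_a\det K$ and $\partial X/\partial c_a=-Xaa^TX$, we get
\begin{equation}
\label{eq:deriv}
 \sum_{F\ni a}\mu_F\,\chi_F\chi_F^T=c_a\big(R_aX-(Xa)(Xa)^T\big).
\end{equation}
For $a=\one_u-\sigma\one_v$ put
\[
 \alpha_a:=(Xa)_u=X_{uu}-\sigma X_{uv},\qquad
 \alpha_a':=-\sigma(Xa)_v=X_{vv}-\sigma X_{uv},
\]
where entries with an index $o$ are zero. Then $\alpha_a+\alpha_a'=R_a$ and
$\alpha_a-\alpha_a'=X_{uu}-X_{vv}$. In the sums over $a$ below, $u$ and $v$ denote
the ends of $a$.

A member $a$ of $F$ lies in $F'$ when $\frac12(\chi_F(u)^2+\chi_F(v)^2)=1$;
otherwise this expression is $0$. By \eqref{eq:deriv},
\[
 \sum_F\mu_F|F'|=\frac12\sum_ac_a\big[R_a(X_{uu}+X_{vv})-\alpha_a^2-\alpha_a'^2\big].
\]
On the other hand, let $X_0$ be the diagonal part of $X$. Then
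\[
 \sum_F\mu_F|S_F|=\tr X_0=\tr(X_0XK)=\sum_ac_a\big[X_{uu}\alpha_a+X_{vv}\alpha_a'\big].
\]
Subtracting and using \eqref{eq:euler}, we find
\begin{equation}
\label{eq:forest-mass}
 \sum_F\mu_F=\frac12\sum_ac_a\big[(\alpha_a-\alpha_a')^2+\alpha_a^2+\alpha_a'^2\big]
 =\sum_ac_a\Big[\frac14R_a^2+\frac34(X_{uu}-X_{vv})^2\Big].
\end{equation}
This proves the second part of \eqref{eq:forest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We will show that for \emph{arbitrary} angles $\kappa_e\in(0,\pi)$ and signs
$\sigma_e=\pm1$, the form in the second line of \eqref{eq:M} satisfies
\begin{equation}
\label{eq:index}
 \ind M\leq\sum_eg_\eta(\kappa_e).
\end{equation}
This is trivial if $U=\emptyset$, so we assume $U\neq\emptyset$.

\textbf{Step 1.} Let $x_e\in(0,1]$ and $y_e\in[0,1]$ be parameters, to be chosen at
the end. Set
\[
 b_e:=t_e+\frac{4(1-y_e)}{x_e},\qquad
 K:=\sum_e\Big[\frac{d_ed_e^T}{2t_e}+\frac{b_e\,s_es_e^T}2\Big].
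\]
The matrix $K$ is positive definite, because $d_e(f)$ and $s_e(f)$ determine $f$ at
both endpoints of $e$. Write $X=K^{-1}$, $D_e:=d_e^TXd_e$ and $S_e:=s_e^TXs_e$.

We have $M=K-A^TA$, where $A$ has the rows $\sqrt{(b_e+t_e)/2}\;s_e^T$. Hence $\ind M$
is the number of eigenvalues $\geq1$ of $X^{1/2}A^TAX^{1/2}$, or equivalently of the
positive semidefinite $E\times E$ matrix $AXA^T$. The diagonal entries of the latter
are $(b_e+t_e)S_e/2$. Delete the rows and columns in which the diagonal entry
exceeds $1$. By Cauchy interlacing, each deletion lowers the number of eigenvalues
$\geq1$ by at most one, and for the remaining matrix this number is at most the
trace. Therefore
\begin{equation}
\label{eq:BS}
 \ind M\leq\sum_e\min\Big\{1,\frac{(b_e+t_e)S_e}2\Big\}
 \leq\sum_e\Big[1-x_e+\frac{x_e(b_e+t_e)S_e}2\Big].
\end{equation}

\textbf{Step 2.} Apply Lemma~\ref{lem:forest} to $K$. The support of each $\chi_F$ is
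non-empty and does not contain the root, so at least $\eta$ edges have exactly one
endpoint in it. Each such edge has $d_e(\chi_F)^2=s_e(\chi_F)^2=1$, whatever its sign.
Thus
\[
 \sum_e\big[y_e\,d_e(\chi_F)^2+(1-y_e)\,s_e(\chi_F)^2\big]\geq\eta .
\]
Multiplying by $\mu_F$, summing over $F$, and using both parts of \eqref{eq:forest},
we obtain
\begin{equation}
\label{eq:connectivity}
 \sum_e\big[y_eD_e+(1-y_e)S_e\big]\geq\eta\sum_F\mu_F
 \geq\frac\eta8\sum_e\Big[\frac{D_e^2}{t_e}+b_eS_e^2\Big].
\end{equation}

\textbf{Step 3.} Add twice the difference of the two ends of \eqref{eq:connectivity}
to the right-hand side of \eqref{eq:BS}. By the choice of $b_e$ we have
$\frac12x_e(b_e+t_e)+2(1-y_e)=x_eb_e$. Hence
\[
 \ind M\leq\sum_e\Big[1-x_e+\Big(2y_eD_e-\frac{\eta D_e^2}{4t_e}\Big)
 +b_e\Big(x_eS_e-\frac{\eta S_e^2}4\Big)\Big].
\]
We maximise each bracket over $D_e$ and $S_e$, which eliminates all reference to the
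rest of the graph:
\begin{equation}
\label{eq:local}
 \ind M\leq\sum_e\Big[1-x_e+\frac{4y_e^2t_e+x_e^2t_e+4x_e(1-y_e)}{\eta}\Big].
\end{equation}
It remains to choose the parameters on each edge. We drop the index $e$ and note that
$t-1/t=-2\cot\kappa$.
\begin{itemize}
\item If $\kappa\leq\kappa_*$, take $x=y=1$. The summand is $5t/\eta$.
\item If $\kappa_*<\kappa\leq\pi-\delta_\eta$, then $t>\frac12$, and we take $x=1$,
$y=1/(2t)$. The summand is $(4+t-1/t)/\eta=(4-2\cot\kappa)/\eta$.
\item If $\delta:=\pi-\kappa<\delta_\eta$, then $t>1$, and we take
$x=\frac14(\eta-4)\tan\delta\in(0,1)$, $y=x/(2t)$. The summand is
\[
 1-\frac{\eta-4}\eta\,x+\frac{2\cot\delta}{\eta}\,x^2
 =1-\frac{(\eta-4)^2}{8\eta}\tan\delta .
\]
\end{itemize}
In each case the summand equals $g_\eta(\kappa)$, which proves \eqref{eq:index}.

\textbf{Step 4.} Let $k$ be regular. The upper bound in the theorem follows from
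\eqref{eq:index} and Lemma~\ref{lem:count}. For the lower bound, observe that $-M$ is
the form belonging to the angles $\pi-\kappa_e$ and the signs $-\sigma_e$: this change
replaces $t_e$ by $1/t_e$ and interchanges $d_e$ and $s_e$. So \eqref{eq:index} also
gives
\[
 \ind M\geq|U|-\ind(-M)\geq|U|-\sum_eg_\eta(\pi-\kappa_e).
\]
Since $g_\eta(\pi-\kappa_e)=g_\eta(-k\ell_e)+j_e+1$ and $\beta=E-|U|$, the lower bound
follows from Lemma~\ref{lem:count}. Both bounds extend to all $k>0$ because $N$ is
right-continuous and $g_\eta$ is continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertex}}

We work in the space $\C^{2E}$ of functions on half-edges. Let $B$ be the
$2E\times|U|$ incidence matrix between half-edges and natural vertices, so that
$B^TB$ is the diagonal matrix of degrees. The vertex scattering matrix
\[
 \Sigma:=2B(B^TB)^{-1}B^T-I
\]
is orthogonal. Its block at a vertex $v\in U$ has entries
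$2/\deg v-\delta_{ij}$, and it equals $-I$ on the half-edges at the root. Given
$z=(z_e)$ with all $|z_e|<1$, let $Z$ be the matrix which interchanges the two halves
of each edge $e$ and multiplies them by $z_e$. The secular determinant
\[
 P(z):=\det(I-\Sigma Z)
\]
has no zeros in the open polydisc. We denote by $\arg P$ the continuous branch of its
argument with $\arg P(0)=0$, and by $\Arg$ the principal branch. The following lemma
is a version of a standard formula, cf.\ \cite{KoS}.

\begin{lemma}
\label{lem:phase}
Let $\Graph$ be rooted, let $k$ be regular, and suppose $k^2$ is not an eigenvalue.
Then, with $z_e=\rho e^{ik\ell_e}$,
\[
 N(k)-\frac{Lk}\pi+\frac\beta2=-\frac1\pi\lim_{\rho\uparrow1}\arg P(z).
\]
\end{lemma}

\begin{proof}
We have $I-\Sigma Z=I+Z-2B(B^TB)^{-1}B^TZ$. Sylvester's determinant identity yields
\[
 P(z)=\prod_e(1-z_e^2)\cdot\frac{\det Y}{\det B^TB},\qquad
 Y:=B^T(I-Z)(I+Z)^{-1}B .
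\]
Since $\|Z\|<1$, the matrix $Y$ has positive definite real part, so its eigenvalues
$\omega_j$ lie in the right half-plane. Consequently
\[
 \arg P=\sum_e\Arg(1-z_e^2)+\sum_j\Arg\omega_j ,
\]
both sides being continuous and zero at $z=0$. The block of $(I-Z)(I+Z)^{-1}$ on the
edge $e$ has diagonal entries $(1+z_e^2)/(1-z_e^2)$ and off-diagonal entries
$-2z_e/(1-z_e^2)$. Comparison with \eqref{eq:M} shows that $Y\to iM$ as
$\rho\uparrow1$, and $M$ is invertible by Lemma~\ref{lem:count}. Therefore
\[
 \lim_{\rho\uparrow1}\arg P=\sum_e\Big(\kappa_e-\frac\pi2\Big)
 +\frac\pi2\big(|U|-2\ind M\big)=Lk-\pi N(k)-\frac{\pi\beta}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
By Lemma~\ref{lem:phase} it is enough to show that
\begin{equation}
\label{eq:phase-goal}
 \lim_{\rho\uparrow1}|\arg P(z)|\leq\frac\pi2\big(E-|U|\big)+\pi\Theta .
\end{equation}
We start from $z=0$ and \emph{switch on} the edges in groups, by which we mean that
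we move the corresponding variables radially from $0$ to their final values
$\rho e^{ik\ell_e}$.

\textbf{Step 1.} Let $Z_0$ be the part of $Z$ belonging to the edges which are already
on. Let $Z_1$ be the part belonging to the next group, and let $C$ be the set of
half-edges of that group. Then
\begin{equation}
\label{eq:switch}
 \det\big(I-\Sigma(Z_0+Z_1)\big)=\det(I-\Sigma Z_0)\,\det(I-TZ_1),
\end{equation}
where $T$ is the compression of $(I-\Sigma Z_0)^{-1}\Sigma$ to $\C^C$. The matrix $T$ is
a contraction. Indeed, let $\phi$ be supported in $C$ and let
$\psi=(I-\Sigma Z_0)^{-1}\Sigma\phi$, so that $\psi=\Sigma(Z_0\psi+\phi)$. Since $Z_0$ is
a contraction acting only on the coordinates outside $C$,
\[
 \|\psi\|^2=\|Z_0\psi\|^2+\|\phi\|^2\leq\|\psi|_{C^c}\|^2+\|\phi\|^2 ,
\]
that is, $\|\psi|_C\|\leq\|\phi\|$.

\textbf{Step 2.} Divide $U$ into \emph{blocks}. The endpoints in $U$ of each rung form
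one block, and every other vertex is a block by itself. We treat the blocks in order of
increasing height. For each block we first switch on its rung, if it has one, and then
all the edges directed into it. At the very end we switch on the edges directed into
the root. Each edge is switched on exactly once. By Definition~\ref{def:sweep}, when we
reach a block, none of the edges incident with it is on yet.

Suppose $p$ edges are directed into the current block. At the moment when they are to
be switched on, the block together with its rung is decoupled from the rest of the
graph; recall that $\Sigma$ does not couple different half-edges at the root. Hence
$T=T'\oplus R$, where $T'$ acts on the $p$ tails and $R$ on the $p$ heads, and $R$
depends only on the block. With $\zeta$ the diagonal matrix of the $p$ variables $z_e$,
the last factor in \eqref{eq:switch} becomes $\det(I-RW)$, where $W=\zeta T'\zeta$ and
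$\|W\|<1$. So $\arg P$ changes by $\sum_j\Arg(1-w_j)$, where $w_j$ are the eigenvalues
of $RW$.

Now $|\Arg(1-w)|\leq\arcsin|w|$ for $|w|<1$, and the function
$s\mapsto\arcsin(e^s)$ is increasing and convex on $(-\infty,0]$. By Weyl's majorant
theorem \cite[Theorem~3.3.13]{HJ}, $\sum_j\arcsin|w_j|$ does not exceed the
corresponding sum over the singular values of $RW$. These are in turn bounded by the
singular values $\varsigma_j(R)$ of $R$. We conclude that $\arg P$ changes by at most
\begin{equation}
\label{eq:increment}
 \sum_{j=1}^p\arcsin\varsigma_j(R)
\end{equation}
in absolute value. The same argument applies to the edges directed into the root, with
$R=-I$, and gives at most $\pi/2$ for each of them.

\textbf{Step 3.} Suppose the block is a single vertex $v$ without a rung. Then $R$ is a
$p_v\times p_v$ principal submatrix of the block of $\Sigma$ at $v$. It is symmetric,
with the eigenvalue $-1$ repeated $p_v-1$ times and one further eigenvalue
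$(p_v-q_v)/(p_v+q_v)$. Thus \eqref{eq:increment} equals
\[
 \frac\pi2(p_v-1)+\arcsin\frac{|p_v-q_v|}{p_v+q_v}.
\]
This expression is also correct for $p_v=0$, when it vanishes.

Next suppose that the block has a rung, with variable $w$. At a vertex of degree three,
$\Sigma$ has diagonal entries $-\frac13$ and off-diagonal entries $\frac23$. Put
\[
 r(w):=-\frac13+\frac49\cdot\frac{w}{1+w/3}=\frac{w-1}{w+3}.
\]
If the rung joins two natural vertices, switching it on multiplies $P$ by
$(1+w/3)(1-w/3)$. The matrix $R$ then has the orthogonal eigenvectors $(1,\pm1)$, with
eigenvalues $r(\pm w)$. If the rung ends at the root, switching it on multiplies $P$ by
$1-w^2/3$, and $R$ is the scalar $r(-w^2)$.

We evaluate these contributions in the limit $\rho\uparrow1$. For $w=e^{i\theta}$ with
$0\leq\theta\leq\pi$, write
\[
 w+3=e^{i\theta/2}\Big(4\cos\frac\theta2-2i\sin\frac\theta2\Big),\qquad
 \varphi:=\arctan\Big(\frac12\tan\frac\theta2\Big)\in\Big[0,\frac\theta2\Big].
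\]
Then $\Arg(1+w/3)=\theta/2-\varphi$ and $|r(w)|=\sin\varphi$. Together with complex
conjugation, this gives the identity
\begin{equation}
\label{eq:rung}
 |\Arg(1+w/3)|+\arcsin|r(w)|=\tfrac12|\Arg w|\qquad\text{for }|w|=1 .
\end{equation}
Since $|\Arg w|+|\Arg(-w)|=\pi$, a block with a rung between natural vertices changes
$\arg P$ by at most $\pi/2$ in total; it accounts for three edges and two vertices of
$U$. By \eqref{eq:rung} applied to $-w^2$, a block whose rung ends at the root also
changes $\arg P$ by at most $\pi/2$; it accounts for two edges and one vertex of $U$.

Thus every block contributes at most $\pi/2$ times the number of its edges minus the
number of its vertices, plus its term in $\pi\Theta$, if it has one. Summing over the
blocks and adding the edges directed into the root proves \eqref{eq:phase-goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
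\section{Honeycombs and bridgeless graphs}
\label{sec:low}

We now apply the vertex principle to graphs whose connectivity is too low for the edge
principle.

\subsection{The hexagonal lattice}

Let $U$ be a non-empty finite set of vertices of the hexagonal lattice. By the
corresponding \emph{Dirichlet region} we mean the graph formed by all edges with an
endpoint in $U$, with natural conditions on $U$ and Dirichlet conditions at the other
endpoints. Its edges may be given arbitrary lengths.

\begin{corollary}
\label{cor:honeycomb}
Every Dirichlet region of the hexagonal lattice satisfies
\[
 \frac{n^2\pi^2}{L^2}\leq\lambda_n\leq\frac{(n-1+\beta)^2\pi^2}{L^2}
 \qquad\text{for all }n\geq1 .
\]
\end{corollary}

\begin{proof}
Draw the lattice as a brick wall. Its vertex set is $\Z^2$, all horizontal unit edges
are present, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. Take $h(x,y)=x$,
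direct the horizontal edges to the right, and declare the vertical edges to be rungs.
Every vertex of $U$ lies on a rung, so this is a sweep of defect zero. Now apply
Theorem~\ref{thm:vertex} and \eqref{eq:translate}.
\end{proof}

\subsection{Doubly connected graphs}

\begin{theorem}
\label{thm:bridgeless}
Let $\Graph$ be doubly connected, let $m$ be the number of its natural vertices of odd
degree, and let $\gamma=\frac1\pi\arcsin\frac13$.
\begin{enumerate}
\item If $\Graph$ is rooted, then for all $n\geq1$,
\begin{equation}
\label{eq:bridgeless}
 n-\gamma m\leq\frac{k_nL}\pi\leq n-1+\beta+\gamma m .
\end{equation}
For every even $m\geq2$, each of the two inequalities is an equality for some $\Graph$
and some $n$.
\item If all vertex conditions are natural, then \eqref{eq:main2} holds for all
$n\geq1$. The constant $\gamma$ cannot be reduced on either side.
\end{enumerate}
\end{theorem}

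For natural conditions $m\leq\sum_v(\deg v-2)=2(\beta-1)$. So on bridgeless graphs the
coefficients $\frac12$ and $\frac32$ of $\beta$ in \eqref{eq:known} can be replaced by
$2\gamma=0.216\ldots$ and $1+2\gamma$. The examples in the proof show that no smaller
coefficients are possible.

\begin{proof}
We first show that for rooted $\Graph$,
\begin{equation}
\label{eq:bridgeless-N}
 -\beta-\gamma m\leq N(k)-\frac{Lk}\pi\leq\gamma m .
\end{equation}
By inserting dummy vertices we may assume that there are no loops.

\textbf{Step 1.} We use Fleischner's splitting lemma \cite[Lemma~III.26]{Fle}: if $v$ has
degree at least four in a connected bridgeless graph, then two of the edges at $v$ can
be detached from $v$ and attached to a new vertex of degree two, in such a way that the
graph stays connected and bridgeless. For $v\in U$, this cut preserves $L$ and $m$ and
lowers $\beta$ by one. By Remark~\ref{rem:interlacing} it raises $N(k)$ by $0$ or $1$.
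Hence \eqref{eq:bridgeless-N} for the cut graph implies \eqref{eq:bridgeless-N} for the
original one. Repeating the operation, we may assume that every vertex in $U$ has degree
two or three.

\textbf{Step 2.} We construct a sweep without rungs, with injective $h$, on an increasing
sequence of subgraphs $\mathcal H$, starting from $\mathcal H=\{o\}$. If
$\mathcal H\neq\Graph$, choose an edge outside $\mathcal H$ with an endpoint $u$ in
$\mathcal H$. This edge lies on a cycle, which we follow from $u$ until it first returns
to $\mathcal H$, say at $v$. Call the resulting path an ear, and add it to $\mathcal H$.

Each natural vertex of $\mathcal H$ was interior to an earlier ear, so it already had two
edges in $\mathcal H$. Since its degree is at most three, $u=v$ is only possible at the
root. If $u,v\in U$, direct the ear from the lower to the higher of the two; otherwise
direct it away from the root. Assign new, increasing heights to its interior vertices,
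strictly between the heights of its ends. Here the root counts as $-\infty$ at the start
of an ear and as $+\infty$ at the end.

In the resulting sweep $p_v,q_v\geq1$ for every $v\in U$. Vertices of degree two
contribute $0$ to the defect, and vertices of degree three contribute $\gamma$. So
$\Theta=\gamma m$, and Theorem~\ref{thm:vertex} gives \eqref{eq:bridgeless-N}. The
inequalities in (1) and (2) follow from \eqref{eq:translate} and
Remark~\ref{rem:interlacing}.

\textbf{Step 3.} Take $r$ copies of $\mathcal M_-$, or of $\mathcal M_+$, with a common
root (Example~\ref{ex:mirror}). This graph is doubly connected, with $m=\beta=2r$, and
$k_n=1$ precisely for $r<n\leq3r$. For $\mathcal M_-$ we have $L/\pi=3r-\gamma m$, which
is equality on the left of \eqref{eq:bridgeless} for $n=3r$. For $\mathcal M_+$ we have
$L/\pi=r+\beta+\gamma m$, which is equality on the right for $n=r+1$. Replacing the
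Dirichlet condition at the root by a natural one changes $N$ by at most one and leaves
$m$ and $\beta$ unchanged. Letting $r\to\infty$ shows that $\gamma$ is optimal in (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{P\'olya's inequality}
\label{sec:polya}

We come to our main result. We prove it in a quantitative form involving
\[
 \Delta(k):=\frac1{100}\sum_e\dist(k\ell_e,\pi\Z),
\]
which vanishes only when every edge carries a whole number of half-wavelengths.

\begin{theorem}
\label{thm:polya}
Let $\Graph$ be a $9$-edge-connected compact metric graph with total length $L$ and
Betti number $\beta$.
\begin{enumerate}
\item If all vertex conditions are natural, then for all $n\geq1$,
\[
 n-1+\Delta(k_n)\leq\frac{k_nL}\pi\leq n-1+\beta-\Delta(k_n).
\]
In particular, \eqref{eq:main} holds.
\item If $\Graph$ has a Dirichlet vertex, then for all $n\geq1$,
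\[
 n+\Delta(k_n)\leq\frac{k_nL}\pi\leq n-1+\beta-\Delta(k_n).
\]
In particular, $\lambda_n\geq n^2\pi^2/L^2$.
\item In case \textup{(1)}, let $n\geq2$ and let $k$ be either $(n-1)\pi/L$ or
$(n-1+\beta)\pi/L$. Then $\lambda_n=k^2$ if and only if the length of every edge is a
multiple of $\pi/k$ and the length of every cycle is a multiple of $2\pi/k$.
\item In case \textup{(1)},
\[
 \liminf_{n\to\infty}\Big(\frac{k_nL}\pi-(n-1)\Big)=0,\qquad
 \limsup_{n\to\infty}\Big(\frac{k_nL}\pi-(n-1)\Big)=\beta .
\]
\end{enumerate}
\end{theorem}

The theorem applies, for example, to complete graphs on at least ten vertices and to
hypercubes of dimension at least nine, with any edge lengths. Its proof rests on the
edge principle and one elementary inequality.

\begin{lemma}
\label{lem:g9}
For all $x\in\R$ we have $g_9(x)\leq\dfrac x\pi-\dfrac1{100}\dist(x,\pi\Z)$.
\end{lemma}

\begin{proof}
Note that $0.305<\frac1\pi-\frac1{100}$ and $\frac13>\frac1\pi+\frac1{100}$. By
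periodicity it therefore suffices to show that, for $\kappa,\delta\in[0,\pi/2]$,
\[
 g_9(\kappa)\leq0.305\,\kappa,\qquad g_9(\pi-\delta)\leq1-\frac\delta3 .
\]
On $[0,\kappa_*]$ the function $g_9$ is convex, with $g_9(0)=0$ and
$g_9(\kappa_*)=\frac5{18}$. As $\kappa_*>0.927$, it follows that
$g_9(\kappa)\leq0.3\,\kappa$ there. On $[\kappa_*,\pi/2]$ it is concave, and so lies below
its tangent at $\pi/3$:
\[
 g_9(\kappa)\leq\frac{4-2/\sqrt3}9+\frac8{27}\Big(\kappa-\frac\pi3\Big)
 \leq0.006+0.297\,\kappa\leq0.305\,\kappa .
\]
For $\delta\leq\delta_9$ we have
$g_9(\pi-\delta)=1-\frac{25}{72}\tan\delta\leq1-\frac\delta3$. On $[\delta_9,\pi/2]$ the
function $g_9(\pi-\delta)=(4+2\cot\delta)/9$ is convex, so it is enough to check the
endpoints. We have just dealt with $\delta_9$, and at $\pi/2$ the inequality reads
$\frac49\leq1-\frac\pi6$, which is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polya}]
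If $\Graph$ is rooted, Theorem~\ref{thm:edge} and Lemma~\ref{lem:g9} give
\[
 -\beta+\Delta(k)\leq N(k)-\frac{Lk}\pi\leq-\Delta(k)\qquad\text{for all }k>0 .
\]
By \eqref{eq:translate} this is (2). By Remark~\ref{rem:interlacing} it also yields (1),
the case $n=1$ being trivial. Part (4) follows from (1) and \eqref{eq:recurrence}.

It remains to prove (3). If $\lambda_n=k^2$, then $\Delta(k)=0$ by (1). For both
implications we may therefore assume that $k\ell_e=m_e\pi$ with integers $m_e$. Let
$\mathcal N\subset\R^U$ be the space of all $f$ such that $f(u)=(-1)^{m_e}f(v)$ for
every edge $e\sim uv$. Its dimension $\nu$ is $1$ if the length of every cycle is a
multiple of $2\pi/k$, and $0$ otherwise.

Consider the vertex form at $k+\varepsilon$, for small $\varepsilon>0$. Here $j_e=m_e$,
all $t_e$ tend to $0$ with $\varepsilon$, and $\mathcal N$ is the common kernel of the
$d_e$. By \eqref{eq:M}, $M$ is negative definite on $\mathcal N$ and positive definite on
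$\mathcal N^\perp$, so $\ind M=\nu$. At $k-\varepsilon$ we have instead $j_e=m_e-1$, all
$t_e$ tend to $\infty$, and $\mathcal N$ is the common kernel of the $s_e$. Now $M$ is
positive definite on $\mathcal N$ and negative definite on $\mathcal N^\perp$, so
$\ind M=V-\nu$. Lemma~\ref{lem:count} gives
\[
 N(k)=\frac{Lk}\pi+\nu,\qquad N(k-)=\frac{Lk}\pi-\beta+1-\nu .
\]
If $k=(n-1)\pi/L$, then $k_n\geq k$ by (1), with equality if and only if $N(k)\geq n$.
If $k=(n-1+\beta)\pi/L$, then $k_n\leq k$, with equality if and only if
$N(k-)\leq n-1$. In both cases the condition is $\nu=1$.
\end{proof}

At the bottom of the spectrum the edge principle gives more. It is shown in
\cite[Theorem~3.4]{BKKM17} that $k_2\geq\eta\pi/(L+(\eta-2)\ell_{\max})$ on an
$\eta$-edge-connected graph, where $\eta\geq3$ and $\ell_{\max}$ is the largest edge
length. Up to a constant, the gain by a factor of $\eta$ persists for the higher
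eigenvalues until the wavelength becomes comparable to $\ell_{\max}$.

\begin{corollary}
\label{cor:fiedler}
If $\Graph$ has natural conditions and is $\eta$-edge-connected with $\eta\geq5$, then
for all $n\geq1$,
\[
 k_n\geq\min\Big\{\frac{\eta(n-1)}{3L},\ \frac{9}{10\,\ell_{\max}}\Big\}.
\]
\end{corollary}

\begin{proof}
By convexity, $g_\eta(\kappa)\leq3\kappa/\eta$ on $[0,\kappa_*]$, and
$\kappa_*>\frac9{10}$. If $n\geq2$ and $k_n\ell_{\max}\leq\frac9{10}$, then
Theorem~\ref{thm:edge} and Remark~\ref{rem:interlacing} give
$n\leq N(k_n)\leq1+3k_nL/\eta$.
\end{proof}

The dependence on $\eta$ and $n$ is correct: a chain of equilateral pumpkins with $\eta$
edges each has $k_n\leq\eta(n-1)\pi/L$, as one sees from the eigenfunctions which agree on
parallel edges.

Finally, we comment on the number $9$. It is the point at which our estimate stops, since
$g_8$ has left derivative $\frac14<\frac1\pi$ at $\pi$ and so exceeds $\kappa/\pi$ nearby.
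We have no reason to think that it is the true threshold. By Example~\ref{ex:mirror} and
Theorem~\ref{thm:polya}, the least $\eta$ for which all $\eta$-edge-connected graphs
satisfy P\'olya's inequality lies between $3$ and $9$. The regions in
Corollary~\ref{cor:honeycomb} are $3$-edge-connected and all their natural vertices have
degree three, which suggests that the lower value is the right one.

\begin{conjecture}
The inequalities \eqref{eq:main} hold for every $3$-edge-connected compact metric graph
with natural vertex conditions, and $\lambda_n\geq n^2\pi^2/L^2$ for every rooted
$3$-edge-connected graph.
\end{conjecture}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
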